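\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\EDP}{\mathrm{EDP}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\begin{document}

\title{On the Erd\H{o}s discrepancy problem in number fields}
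\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field, and order its ideals by norm. We show that the analogue for $K$ of Tao's Erd\H{o}s discrepancy theorem, which concerns functions with values in the unit sphere of a Hilbert space, is false in general. For almost all cyclotomic fields, and for a suitable extension of any given number field, we construct a completely multiplicative function whose values are roots of unity and whose partial sums are bounded. In the other direction, we prove that the theorem holds whenever some unramified prime is the norm of exactly one ideal, and hence in every $\mathfrak S_n$-field of degree $n\ge3$. We also prove that the original statement for $\pm1$-valued functions holds in every field of odd degree, and that its completely multiplicative case holds in every number field. All the results are unconditional.
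\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Background and main results}
In a list of problems published in 1957, Erd\H{o}s~\cite{Erd} asked whether the sums $F(d)+F(2d)+\dots+F(md)$, with $d,m\ge1$, are unbounded for every $F\colon\N\to\{\pm1\}$. He singled out the case where $F$ is completely multiplicative. The Polymath5 project (see~\cite{Gow}) reduced the question to one about completely multiplicative functions with values on the unit circle. In 2015, Tao~\cite{Tao} proved that the sums are unbounded for every $F$ with values in the unit sphere of a Hilbert space. Klurman and Mangerel~\cite{KM} then proved a related conjecture of Chudakov~\cite{Chu}, which characterizes Dirichlet characters by their partial sums.

The question makes sense in any global field. For $\mathbb F_q[t]$, Polymath5 observed that the answer is negative when polynomials are ordered by degree. This setting was studied in detail by Klurman, Mangerel and Ter\"av\"ainen~\cite{KMT}, who explain the failure by the very small number of values that the norm takes. To our knowledge, the question has not been answered for any number field other than $\Q$.

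Let $K$ be a number field and let $\cI_K$ be the set of non-zero ideals of $O_K$. The \emph{discrepancy} of a function $F$ from $\cI_K$ to a Hilbert space is
\[\Delta(F):=\sup_{\fd\in\cI_K}\ \sup_{x\ge1}\ \Bigl\|\sum_{\Nm\fa\le x}F(\fd\fa)\Bigr\|\,.\]
If $F$ is completely multiplicative and $|F|=1$, this is the supremum of the absolute values of its partial sums.

\begin{defi}
We say that $K$ satisfies the property $\EDP$ if $\Delta(F)=\infty$ for every function $F$ from $\cI_K$ to the unit sphere of a Hilbert space. We say that $K$ satisfies the property $\EDP^\pm$ if $\Delta(F)=\infty$ for every $F\colon\cI_K\to\{\pm1\}$.
\end{defi}

Tao's theorem says that $\Q$ satisfies $\EDP$. Our main result is that this does not extend to all number fields, even for completely multiplicative functions taking finitely many values. The counterexamples are described by two parameters.

\begin{defi}
Let $K/\Q$ be a Galois extension, and let $e_q$ be the ramification index of the prime $q$ in $K$. We denote by $\nu(K)$ the greatest common divisor of the integers $[K:\Q]/e_q$, and by $b(K)$ the least index of an abelian subgroup of $\Gal(K/\Q)$.
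\end{defi}

\begin{thm}\label{main}
For every $b\ge1$ there is an integer $M_b\ge1$ with the following property. Let $K/\Q$ be a Galois extension of degree $n$ such that $b(K)\le b$ and $M_b\mid\nu(K)$. Then there is a completely multiplicative function $f$ on $\cI_K$, with values in the $2n$-th roots of unity, such that
\[\sup_{x\ge1}\ \Bigl|\sum_{\Nm\fa\le x}f(\fa)\Bigr|<\infty\,.\]
In particular, $K$ does not satisfy $\EDP$.
\end{thm}

\begin{cor}\label{cyclotomic}
Let $K_0/\Q$ be a finite Galois extension. For all $m$ in a set of natural density $1$, the field $K_0(\zeta_m)$ does not satisfy $\EDP$. Thus $\EDP$ fails for almost all cyclotomic fields, and for some finite extension of every number field.
\end{cor}

The function $f$ is not a Hecke character (see Remark~\ref{notHecke}), so the analogue of Chudakov's conjecture fails in these fields too. From $f$ we also obtain functions of bounded discrepancy that are close to being $\pm1$-valued. Unlike a non-principal Dirichlet character, which vanishes on all multiples of its modulus, they have few zeros on \emph{every} homogeneous progression.

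\begin{cor}\label{threevalues}
For every $\epsilon>0$ there are an abelian number field $K$ and a function $F\colon\cI_K\to\{-1,0,1\}$ such that $\Delta(F)<\infty$ and, for every $\fd\in\cI_K$, the set of $\fa\in\cI_K$ with $F(\fd\fa)=0$ has natural density less than $\epsilon$.
\end{cor}

The proof of Theorem~\ref{main} has an algebraic part and a Diophantine part. In the first, we arrange that the values of $f$ cancel on the ideals of norm $m$, unless $m$ is close in shape to a high power. Cancellation of this kind, which removes the primes and their first powers so that only higher powers contribute, was used for prime ideal races by Fiorilli and Jouve~\cite{FJ} and by Hayani~\cite{Hay}; Lemma~\ref{regular} is a multiplicative form of it. We then cancel each surviving norm by modifying $f$ above a nearby split prime. Using primes to compensate for composite terms is also the idea of the Polymath5 example in $\mathbb F_q[t]$.

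The difficulty is that every modified prime creates infinitely many new terms, and these must not accumulate in intervals too short to contain a prime. Tijdeman~\cite{Tij}, and later Kim and Stewart~\cite{KS}, used linear forms in logarithms to choose, one at a time, infinitely many primes generating a well spaced set of integers. Their primes may be taken as sparse as one likes. We need more than a fixed power of $x$ of them up to $x$, each in a prescribed short interval. We therefore choose them at random, and control the possible accumulations by the Thue--Siegel principle.

\subsection{Fields with unbounded discrepancy}
Let $r_K(m)$ be the number of ideals of norm $m$. The next theorem shows that, for most Galois groups one meets, the answer to Erd\H{o}s's question is positive.

\begin{thm}\label{criterion}
Let $K\ne\Q$ be a number field, and let $p$ be a prime that is unramified in $K$.
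\begin{enumerate}
\item If $r_K(p)=1$, then $K$ satisfies $\EDP$.
\item If $r_K(p)$ is odd, then $K$ satisfies $\EDP^\pm$.
\end{enumerate}
In both cases the discrepancy is still infinite when $\fd$ is restricted to prime ideals.
\end{thm}

Together with Corollary~\ref{cyclotomic}, this shows that $\EDP$ passes neither to subfields nor to extensions.

\begin{cor}\label{tower}
Every number field of odd degree satisfies $\EDP^\pm$. Every number field of degree $n\ge3$ whose Galois closure has group $\mathfrak S_n$ satisfies $\EDP$. Above any number field there is an infinite tower $K_1\subset K_2\subset\cdots$ of number fields in which $K_i$ satisfies $\EDP$ if and only if $i$ is even.
\end{cor}

We do not decide whether $\EDP^\pm$ holds when $r_K(p)$ is even for all unramified $p$. For the case singled out by Erd\H{o}s, however, no assumption on $K$ is needed.

\begin{thm}\label{real}
Let $K$ be a number field. Every completely multiplicative function $f\colon\cI_K\to\{\pm1\}$ has unbounded partial sums.
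\end{thm}

\subsection{Statement of the quoted results and structure of the paper}\label{quoted}
Apart from Tao's theorem and classical facts, we use the following four results. For a positive rational number $\gamma=u/v$ in lowest terms, we write $H(\gamma):=\max(u,v)$.

\begin{itemize}
\item[(KM)] (Klurman--Mangerel~\cite{KM}.) Let $\chi\colon\N\to\C$ be completely multiplicative, with finitely many values and bounded partial sums. If $\chi$ vanishes at only finitely many primes, then it is a Dirichlet character.

\item[(M)] (Maynard~\cite[Theorem 3.5]{May}, extending Thorner~\cite{Th1}.) Let $L/\Q$ be Galois with discriminant $d_L$, and let $\mathcal P$ be the set of unramified primes with a given Frobenius class. For every $m\ge1$ there is $k$ with the following property. Let $L_i(z)=a_iz+b_i$, $1\le i\le k$, be distinct linear functions with positive integer coefficients, such that $\gcd(a_i,d_L)=1$ and $\prod_iL_i$ has no fixed prime divisor. Then for infinitely many $z\in\N$, at least $m$ of the $L_i(z)$ lie in $\mathcal P$.

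\item[(Th)] (Thorner~\cite[Theorem 1.1]{Th2}, for the trivial class and modulus $1$.) For every $b\ge1$ there is $\theta_b\in(0,1/2)$ such that, if $K/\Q$ is Galois with $b(K)\le b$ and $x$ is large in terms of $K$, the interval $(x,x+x^{1-\theta_b}]$ contains $\gg_K x^{1-\theta_b}/\log x$ primes that split completely in $K$. For $b=1$ this is Hoheisel's theorem for arithmetic progressions.

\item[(LMN)] (Laurent--Mignotte--Nesterenko~\cite[Corollaire 3]{LMN}, in the form given in~\cite[\S5]{Bug}.) Let $\gamma_1,\gamma_2>1$ be multiplicatively independent rational numbers, let $\ell\in\N$, and let $A_i\ge\max(H(\gamma_i),e)$. Put $E:=1+\min_i(\log A_i/\log\gamma_i)$ and
\[B:=\max\Bigl\{\log\Bigl(\frac{\ell}{\log A_1}+\frac1{\log A_2}\Bigr)+\log\log E+0.47,\ 10\log E\Bigr\}\,.\]
If $15\le E\le\min_iA_i^{3/2}$, then
\[\log|\log\gamma_1-\ell\log\gamma_2|\ge-35.1\,(\log A_1)(\log A_2)\,B^2(\log E)^{-3}\,.\]
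\end{itemize}

In \S~\ref{sec:criteria}, we deduce Theorem~\ref{criterion} from (M), and we prove Theorem~\ref{real} apart from the quadratic case, which is treated in the appendix. In \S~\ref{sec:constructions}, we construct the Euler factors of $f$ and reduce Theorem~\ref{main} and the corollaries to Proposition~\ref{pairing}, a statement about rational primes. That proposition is proved in \S~\ref{sec:pairing}, which is the technical core of the paper. Some questions are collected in \S~\ref{sec:questions}.

\subsection*{Notation and conventions}
\begin{itemize}
\item The letters $p,q$ denote rational primes, $v_p$ is the $p$-adic valuation, $\omega(m)$ is the number of prime divisors of $m$, and $\mu_k$ is the group of $k$-th roots of unity in $\C$.
\item For a function $F$ on $\cI_K$, we put $\widetilde F(m):=\sum_{\Nm\fa=m}F(\fa)$. If $f$ is completely multiplicative, then $\widetilde f$ is multiplicative and
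\begin{equation}\label{euler}
\sum_{a\ge0}\widetilde f(q^a)T^a=\frac1{\Phi_q(T)},\qquad\text{where}\quad\Phi_q(T):=\prod_{\fq\mid q}\bigl(1-f(\fq)T^{\deg\fq}\bigr)
\end{equation}
and $\deg\fq$ is the residue degree.
\item We use without comment that $H(\gamma\gamma')\le H(\gamma)H(\gamma')$, that $H(\gamma^k)=H(\gamma)^{|k|}$, and that $|\log\gamma|\ge1/H(\gamma)$ when $\gamma\ne1$.
\end{itemize}

\section{Arithmetic criteria for unbounded discrepancy}\label{sec:criteria}
\subsection{Proof of Theorem~\ref{criterion}}
We look for a short interval containing many norms, such that every subset of these norms is cut out by divisibility by a single prime. The unwanted integers of the interval are removed by congruences, as in~\cite{BFT}.

\begin{lem}\label{shatter}
Let $K\ne\Q$, and assume that $r:=r_K(p)\ge1$ for some unramified prime $p$. For every $m\ge1$ there are a bounded interval $I$ and a set $S\subset I$ of $m$ positive integers such that:
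\begin{enumerate}
\item $r_K(s)$ is a power of $r$ for every $s\in S$;
\item for every non-empty $S'\subset S$ there is a prime $p'$ with $r_K(p')=r$ such that the norms of ideals lying in $I$ and divisible by $p'$ are exactly the elements of $S'$, and none of them is divisible by $(p')^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the Galois closure of $K$. For unramified $q$, the integer $r_K(q)$ is the number of fixed points of a Frobenius element of $q$ on the embeddings of $K$ in $L$. Let $\mathcal P$ be the set of unramified primes with the same Frobenius class as $p$, and let $\mathcal D$ be the set of unramified primes $q$ with $r_K(q)=0$. A transitive group of degree at least $2$ has an element without fixed points, so both sets are infinite by Chebotarev's theorem.

Let $k$ be given by (M). Choose distinct primes $p_A\in\mathcal P$ larger than $k$, indexed by the non-empty sets $A\subset\{1,\dots,k\}$. Choose positive multiples $h_1,\dots,h_k$ of $k!$ such that, for all $A$,
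\[h_i\equiv p_A\pmod{p_A^2}\quad\text{if }i\in A,\qquad h_i\equiv1\pmod{p_A^2}\quad\text{if }i\notin A\,.\]
They are distinct. Let $R:=\max_ih_i$. For each integer $h\in[1,R]\setminus\{h_1,\dots,h_k\}$ choose $q_h\in\mathcal D$ larger than $R$, all these primes being distinct. Put $W:=\prod_Ap_A^2\prod_hq_h^2$, and let $u$ be a positive multiple of $\prod_Ap_A^2$ with $u+h\equiv q_h\pmod{q_h^2}$ for all such $h$. Define
\[L_i(z):=\frac{Wz+u+h_i}{\prod_{A\ni i}p_A}\qquad(1\le i\le k)\,.\]
These functions have positive integer coefficients, and their leading coefficients are distinct and coprime to $d_L$. No $p_A$ divides a value of $L_i$. No $q_h$ does, since $0<|h_i-h|<q_h$. Modulo a prime $q\nmid W$, the product $\prod_iL_i$ has at most $k$ roots, and it has only one if $q\le k$. Hence it has no fixed prime divisor.

By (M), there are $z\in\N$ and a set $B$ of $m$ indices such that $L_i(z)\in\mathcal P$ for $i\in B$. Put $y:=Wz+u$, $I:=(y,y+R]$ and $S:=\{y+h_i\colon i\in B\}$. Each element of $S$ is a product of distinct primes of $\mathcal P$, which gives (1). If $h\in[1,R]$ is not one of the $h_i$, then $q_h$ divides $y+h$ exactly once, so $y+h$ is not a norm. Finally, $v_{p_A}(y+h_i)$ is $1$ for $i\in A$ and $0$ otherwise. This gives (2).
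\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $F$ take values in the unit sphere of a Hilbert space in case (1), and in $\{\pm1\}$ in case (2). Apply Lemma~\ref{shatter}. For $s\in S$, the sum $\widetilde F(s)$ is a unit vector in case (1) and an odd integer in case (2). The mean of $\|\sum_{s\in S}\pm\widetilde F(s)\|^2$ over all choices of signs is therefore at least $m$. Separating the two signs, we find $S'\subset S$ with $\|\sum_{s\in S'}\widetilde F(s)\|\ge\sqrt m/2$.

Let $p'$ be the corresponding prime. An ideal with norm in $S'$ is divisible by exactly one of the $r$ ideals of norm $p'$, so
\[\sum_{s\in S'}\widetilde F(s)=\sum_{\Nm\fp=p'}\ \sum_{p'\Nm\fa\in I}F(\fp\fa)\,.\]
Each inner sum is a difference of two partial sums of $\fa\mapsto F(\fp\fa)$. One of these has norm at least $\sqrt m/(4r)$, and $m$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{real}}
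The proof of the next lemma is postponed to the appendix.

\begin{lem}\label{quadratic}
Let $K$ be a quadratic field and let $f\colon\cI_K\to\{\pm1\}$ be completely multiplicative. If $\Phi_q(T)=1-T^2$ for every split prime $q$, then $f$ has unbounded partial sums.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{real}]
For $K=\Q$ this is Tao's theorem. Let $K\ne\Q$ and suppose that the partial sums are bounded. Then $\widetilde f$ is bounded, so~\eqref{euler} gives $1/\Phi_q(T)\ll(1-|T|)^{-1}$ for $|T|<1$. The roots of $\Phi_q$ lie on the unit circle, and hence are simple. If $q$ splits completely, $\Phi_q$ is a product of $[K:\Q]$ factors $1\pm T$. Thus $[K:\Q]=2$ and $\Phi_q(T)=1-T^2$ for all split $q$, contradicting Lemma~\ref{quadratic}.
\end{proof}

\section{Construction of functions with bounded partial sums}\label{sec:constructions}
\subsection{Two kinds of Euler factors}
In this subsection $K/\Q$ is Galois of degree $n$. The first kind of factor suppresses all small powers of a prime.

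\begin{lem}\label{regular}
For every prime $q$, the values $f(\fq)\in\mu_n$, $\fq\mid q$, can be chosen so that $\Phi_q(T)=1-T^{n/e_q}$.
\end{lem}
\begin{proof}
There are $g$ primes above $q$, all of the same degree $d$, and $gd=n/e_q$. Assign to them the $g$ elements of $\mu_g$.
\end{proof}

The second kind lets the prime itself contribute any prescribed element of $\mu_{2n}$. It will be essential in \S~\ref{sec:pairing} that the exponents which occur lie in only three classes modulo $\ell$.

\begin{lem}\label{corrector}
Let $\ell\ge6$ be even with $2\ell(\ell-1)\mid n$, let $p$ split completely in $K$, and let $u\in\mu_{2n}$. The values $f(\fp)\in\mu_{2n}$, $\fp\mid p$, can be chosen so that $\widetilde f(p)=-u$, so that $\widetilde f(p^a)\in\mu_{2n}\cup\{0\}$ for all $a$, and so that $\widetilde f(p^a)=0$ unless $a\equiv0,\pm1\pmod\ell$.
\end{lem}
\begin{proof}
Write $n=\ell(\ell-1)s$, so that $s$ is even, and let $w:=e^{\pi i/s}\in\mu_{2n}$. Then $w\ne1$, $w^{n/(\ell-1)}=1$ and $(-w)^{n/\ell}=-1$. The first two relations show that $(1-T)(1-wT^{\ell-1})$ divides $1-T^n$. The third gives
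\begin{equation}\label{geometric}
(1+wT^\ell)\sum_{0\le j<n/\ell}(-wT^\ell)^j=1+T^n\,.
\end{equation}
Hence
\[\Phi(T):=\frac{(1+wT^\ell)(1-T^n)}{(1-T)(1-wT^{\ell-1})}\]
is a polynomial of degree $n$ with constant term $1$ and with all its roots in $\mu_{2n}$. We may therefore choose the $n$ values $f(\fp)\in\mu_{2n}$ so that $\Phi_p(T)=\Phi(uT)$.

Since $(1-T)(1-wT^{\ell-1})=(1+wT^\ell)-(T+wT^{\ell-1})$, we deduce from~\eqref{geometric} that
\[\frac1{\Phi(T)}=\frac1{1-T^n}-\frac{T+wT^{\ell-1}}{1-T^{2n}}\sum_{0\le j<n/\ell}(-wT^\ell)^j\,.\]
This is a sum of three power series with coefficients in $\mu_{2n}\cup\{0\}$, supported on exponents congruent to $0$, $1$ and $-1$ modulo $\ell$ respectively. The coefficient of $T$ is $-1$. The lemma follows from~\eqref{euler}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Fix an integer $\ell\ge6$. For a set $P$ of primes, let $\cT(P)$ be the set of positive integers $m$ such that
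\[v_p(m)\equiv0,\pm1\pmod\ell\quad\text{for }p\in P,\qquad v_q(m)\equiv0\pmod\ell\quad\text{for }q\notin P\,.\]
Let $\cT^*(P):=\cT(P)\setminus P$; this is the set of non-prime elements of $\cT(P)$. We call a set of primes \emph{$\theta$-regular} if it has $\gg x^{1-\theta}/\log x$ elements in $(x,x+x^{1-\theta}]$ for all large $x$.

\begin{prop}\label{pairing}
For every $\theta\in(0,1/2)$ there is $\ell_0(\theta)\ge6$ with the following property. Let $\ell\ge\ell_0(\theta)$ and let $\cQ$ be a $\theta$-regular set of primes. Then there are a set $P\subset\cQ$ with $\sum_{p\in P}p^{-1/4}<\infty$, a number $Y\ge2$, and a bijection
\[\pi\colon\{t\in\cT^*(P)\colon t\ge Y\}\longrightarrow P\]
such that $\pi(t)>t$ for all $t$ and, for every $x$, at most $15$ values of $t$ satisfy $t\le x<\pi(t)$.
\end{prop}

Assuming this for now, we prove a more precise form of Theorem~\ref{main}.

\begin{prop}\label{precise}
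Let $K/\Q$ be Galois of degree $n$ with $b(K)\le b$. Let $\ell\ge\ell_0(\theta_b)$ be even, and assume that $2\ell(\ell-1)\mid\nu(K)$. There is a completely multiplicative $f\colon\cI_K\to\mu_{2n}$ such that
\[\sum_{\Nm\fa\le x}f(\fa)^k=\begin{cases}O(1)&\text{if }\gcd(k,2n)=1,\\ O(x^{3/4})&\text{if }n\nmid k.\end{cases}\]
\end{prop}
\begin{proof}
By (Th), we may apply Proposition~\ref{pairing} to the set $\cQ$ of completely split primes. Above the primes $q\notin P$, define $f$ by Lemma~\ref{regular}. We treat the primes $p\in P$ in increasing order. Let $t:=\pi^{-1}(p)$. Since $t<p$, the value $\widetilde f(t)$ is already determined, and it lies in $\mu_{2n}\cup\{0\}$ by multiplicativity. If $\widetilde f(t)=0$, define $f$ above $p$ by Lemma~\ref{regular}. Otherwise use Lemma~\ref{corrector} with $u=\widetilde f(t)$, which is possible because $\nu(K)\mid n$. In both cases
\begin{equation}\label{cancel}
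\widetilde f(\pi(t))=-\widetilde f(t)\,.
\end{equation}
As $\ell$ divides every $n/e_q$, the function $\widetilde f$ is supported on $\cT(P)$. By~\eqref{cancel}, $\sum_{m\le x}\widetilde f(m)$ is the sum of $\widetilde f(t)$ over those $t\in\cT^*(P)\cap[1,x]$ for which $t<Y$ or $\pi(t)>x$. It is thus a sum of at most $Y+15$ elements of $\mu_{2n}$. So are its Galois conjugates, which are the partial sums of the $f^k$ with $\gcd(k,2n)=1$.

Now let $n\nmid k$ and put $g(m):=\sum_{\Nm\fa=m}f(\fa)^k$. For unramified $q\notin P$, the sum $g(q)$ is either empty or equal to $\sum_{z\in\mu_n}z^k=0$. Moreover $|g(q^a)|\le(a+1)^n$ for all $q$ and $a$. Since $g$ is multiplicative and $\sum_{p\in P}p^{-3/4}<\infty$, the series $\sum_m|g(m)|m^{-3/4}$ converges. This gives the second estimate.
\end{proof}

Theorem~\ref{main} follows on taking $M_b:=2\ell(\ell-1)$ for any even $\ell\ge\ell_0(\theta_b)$.

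\begin{rk}\label{notHecke}
The Euler product $\prod_q\Phi_q(q^{-s})^{-1}$ converges absolutely for $\mathrm{Re}(s)>1/4$, and so has no zero there. A Hecke $L$-function has infinitely many zeros with $\mathrm{Re}(s)\ge1/2$. Hence $f$ is not a Hecke character.
\end{rk}

\subsection{Proof of the corollaries}
We use the following observation. Let $q_1\ne q_2$ be primes congruent to $1$ modulo $M$, and let $E_i$ be the subfield of degree $M$ of $\Q(\zeta_{q_i})$. If a Galois extension $K/\Q$ contains $E_1E_2$, then $M\mid\nu(K)$. Indeed, every prime $q$ is unramified in some $E_i$, so its inertia groups lie in $\Gal(K/E_i)$, which has index $M$.

\begin{proof}[Proof of Corollary~\ref{cyclotomic}]
Let $b:=[K_0:\Q]$. The field $K_0(\zeta_m)$ is Galois over $\Q$ and abelian over $K_0$. By the observation, Theorem~\ref{main} applies to it whenever $m$ has two distinct prime factors congruent to $1$ modulo $M_b$. The reciprocals of such primes have a divergent sum, so these $m$ have density $1$.
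\end{proof}

\begin{proof}[Proof of Corollary~\ref{threevalues}]
Let $j$ be a large prime, $\ell:=2^j$ and $M:=2\ell(\ell-1)$. Take $K:=E_1E_2$, of degree $n=M^2$, and let $f$ be given by Proposition~\ref{precise}. The odd primes $p\mid n$ divide $2^j-1$. They exceed $j$, so there are at most $j/\log_2j$ of them. For large $j$, the sum of their reciprocals is therefore less than $\epsilon$.

Write $\mu_{2n}=\prod_pU_p$ as the product of its Sylow subgroups. Choose $\phi_p\colon U_p\to\{-1,0,1\}$ with sum zero on every coset of $\mu_p$, having no zero if $p=2$ and exactly one zero in each coset if $p$ is odd. Let $\phi:=\prod_p\phi_p$ and $F:=\phi\circ f$. The Fourier expansion of $\phi$ involves only characters that are non-trivial on each $\mu_p$, that is, characters $z\mapsto z^k$ with $\gcd(k,2n)=1$. Hence $\Delta(F)<\infty$.

The indicator function of the zeros of $\phi$ is invariant under $U_2$. It is therefore the sum of its mean, which is less than $\epsilon$, and of a linear combination of characters $z\mapsto z^k$ with $n\nmid k$. Evaluate this identity at $f(\fd)f(\fa)$ and sum over the $\asymp x$ ideals with $\Nm\fa\le x$. By Proposition~\ref{precise}, the density in question is equal to the mean.
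\end{proof}

\begin{proof}[Proof of Corollary~\ref{tower}]
For $K\ne\Q$, the first two assertions follow from Theorem~\ref{criterion}, applied to a completely split prime and to a prime whose Frobenius element is an $(n-1)$-cycle respectively. For the third, by Corollary~\ref{cyclotomic} it suffices to show that every $K\ne\Q$ has a finite extension satisfying $\EDP$.

Let $p$ split completely in $K$. Choose a monic cubic polynomial over $O_K$ that is the product of a linear and an irreducible quadratic factor modulo one prime above $p$, and irreducible modulo all the others. A root generates a cubic extension $K'/K$ in which $p$ is unramified and $r_{K'}(p)=1$. Theorem~\ref{criterion} applies to $K'$.
\end{proof}

\section{Pairing primes with the composite numbers they generate}\label{sec:pairing}
This section is devoted to Proposition~\ref{pairing}. The proof has four steps:
\begin{enumerate}
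\item We show that four very close integers, whose exponents are all $0,\pm1$ modulo $\ell$, rarely differ at only a small set of primes.
\item We impose separation conditions on the primes $\pi(t)$. In the absence of four very close integers built from much smaller primes, these conditions bound the number of elements of $\cT^*(P)$ in short intervals.
\item We deduce that many choices of the next prime respect the separation conditions.
\item We make these choices at random, and show that with positive probability four such integers never appear.
\end{enumerate}
Given $\theta$, we fix
\[c:=\min\Bigl(\frac\theta3,\frac1{1000}\Bigr),\quad\eta:=\frac c{10},\quad C:=\frac{10^4}{\eta^2},\quad\kappa:=\frac1{10C},\quad\alpha:=\frac{c\kappa}{100},\quad\varepsilon:=\frac1{1000}\,,\]
and we take $\ell_0(\theta):=13/\alpha$. Note that $\kappa\le c/100$. From now on $\ell\ge\ell_0(\theta)$ and $\cQ$ are fixed. Implied constants, and the meaning of ``large'', may depend on $\theta$, $\ell$ and $\cQ$.

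\subsection{The Thue--Siegel principle}
The first lemma says that a class modulo $\ell$-th powers cannot come close to $1$ at two very different heights. The idea goes back to Shorey~\cite{Sho}, and we follow the argument of~\cite[\S5]{Bug}.

\begin{lem}\label{thuesiegel}
Let $Z$ be large. Let $\gamma,\rho\ne1$ be positive rational numbers such that $\rho/\gamma$ is the $\ell$-th power of a rational number and
\[H(\gamma)\le Z,\quad|\log\gamma|\le Z^{-\eta},\qquad H(\rho)\le X,\quad|\log\rho|\le X^{-\eta}\,.\]
Then $X\le Z^C$.
\end{lem}
\begin{proof}
Suppose that $X>Z^C$, so that $|\log\rho|<1/Z$. Write $\rho=\gamma\beta^{-\ell}$ with $\beta>0$. If $\gamma$ and $\beta$ were multiplicatively dependent, they would generate a cyclic group, with a generator $\xi$ satisfying $H(\xi)\le Z$. This would give $|\log\rho|\ge|\log\xi|\ge1/Z$. So they are independent. As $|\log\rho|<|\log\gamma|$, the numbers $\log\gamma$ and $\log\beta$ have the same sign, and after inverting we may assume that $\gamma,\beta>1$.

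Since $\ell\ge C$, we have $H(\beta)\le(XZ)^{1/\ell}\le X^{2/C}$ and $\log\beta\le2Z^{-\eta}/\ell\le Z^{-\eta}$. Apply (LMN) to $\gamma$ and $\beta$ with $A_1=Z$ and $A_2=X^{2/C}>Z$. We have
\[Z^\eta\le E\le1+A_i\log A_i\le A_i^{3/2}\qquad(i=1,2)\,,\]
and $B=10\log E$ because $Z$ is large. Hence
\[\eta\log X\le-\log|\log\rho|\le\frac{3510\,(\log A_1)(\log A_2)}{\log E}\le\frac{7020}{C\eta}\log X\,,\]
which contradicts the choice of $C$.
\end{proof}

Let $\cX:=\{\exp(2^k)\colon k=0,1,2,\dots\}$. For $X\in\cX$, we call two positive integers $\sigma,\tau$ \emph{$X$-close} if
\[\sigma\ne\tau,\qquad\sigma,\tau\le X,\qquad|\log(\sigma/\tau)|\le X^{-c/4}\,.\]
Let $R(\sigma,\tau)$ be the product of the primes $p$ with $v_p(\sigma)\not\equiv v_p(\tau)\pmod\ell$. We have
\begin{equation}\label{notpower}
R(\sigma,\tau)>1\qquad\text{whenever $\sigma,\tau$ are $X$-close,}
\end{equation}
because $\sigma/\tau=\beta^\ell$ would give $|\log(\sigma/\tau)|\ge\ell/H(\beta)\ge\ell X^{-1/\ell}>X^{-c/4}$.

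\begin{defi}\label{exceptional}
A squarefree integer $W$ is \emph{exceptional} if there are $X\in\cX$ and pairwise $X$-close integers $\tau_1,\dots,\tau_4$ such that $v_p(\tau_i)\equiv0,\pm1\pmod\ell$ for all $p$ and $i$, $W$ is the product of the primes $p$ at which the four residues $v_p(\tau_i)\bmod\ell$ are not all equal, and $W\le X^{3\kappa}$.
\end{defi}

\begin{lem}\label{fewexceptional}
The sum of $W^{-1+4c}$ over all exceptional $W$ converges.
\end{lem}
\begin{proof}
Let $W$ be exceptional. Sorting its prime factors according to the vector of the four residues, we write $W=\prod_{\mathbf v}d_{\mathbf v}$, where $\mathbf v$ runs over the $78$ non-constant vectors of $\{0,\pm1\}^4$. Let $d=d_{\mathbf u}$ be the largest factor, and put $w:=W/d\le d^{77}$. Two coordinates of $\mathbf u$ are equal, so after renumbering the $\tau_i$ we have $u_1=u_2\ne u_3$. Let $D$ be the power of $2$ with $D<d\le2D$. Discarding finitely many $W$, we may assume that $D$ is large. Note that $X^{3\kappa}>D$.

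Fix $D$, $\mathbf u$, and the $d_{\mathbf v}$ with $\mathbf v\ne\mathbf u$. We claim that there are $O(D^{1/2})$ possible values of $d$. Modulo $\ell$-th powers, the class of $\tau_1/\tau_2$ is now fixed, and the class of $\tau_1/\tau_3$ is a fixed class times $d^a$, where $a:=u_1-u_3\in\{\pm1,\pm2\}$.

If two values $X<X'$ occur, then Lemma~\ref{thuesiegel}, applied to the two corresponding ratios $\tau_1/\tau_2$, gives $X'\le X^C$. So at most $1+\log_2C$ values of $X\in\cX$ occur.

Suppose next that $d\ne d'$ occur with the same $X$, through $(\tau_i)$ and $(\tau_i')$, and that $|d-d'|\le D^{1/2}$. Put $\gamma:=(d/d')^a$ and $\rho:=\tau_1\tau_3'/(\tau_3\tau_1')$. They have the same class modulo $\ell$-th powers. This class is non-trivial, since $d,d'$ are distinct and squarefree. Moreover,
\begin{align*}
H(\gamma)&\le4D^2,&|\log\gamma|&\le2D^{-1/2}\le(4D^2)^{-\eta},\\
H(\rho)&\le X^2,&|\log\rho|&\le2X^{-c/4}\le(X^2)^{-\eta}.
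\end{align*}
Lemma~\ref{thuesiegel} gives $X\le(2D)^C\le2^CX^{3/10}$, which is false as $X$ is large. Thus each $X$ allows at most $D^{1/2}+1$ values of $d$, and the claim follows.

Given $w$ and $\mathbf u$, there are at most $77^{\omega(w)}\ll w^c$ choices of the $d_{\mathbf v}$ with $\mathbf v\ne\mathbf u$. The contribution of a given $D$ is therefore
\[\ll D^{1/2}D^{-1+4c}\sum_{w\le(2D)^{77}}w^{-1+5c}\ll D^{-1/2+389c}\le D^{-1/10}\,,\]
and this is summable over the powers of $2$.
\end{proof}

\subsection{Separated sequences and counting in short intervals}
Let $Y$ be large. Given primes $p_1,\dots,p_j$ with $j\ge0$, we write
\[P_i:=\{p_1,\dots,p_i\},\qquad\cT_i:=\cT(P_i),\qquad\cT_i^*:=\cT^*(P_i)\qquad(0\le i\le j)\,.\]
These sets increase with $i$. For $1\le i\le j+1$, let $t_i$ be the least element of $\cT_{i-1}^*$ that is at least $Y$ and exceeds $t_1,\dots,t_{i-1}$. It exists because $\cT_0^*$ is the set of $\ell$-th powers. In the end we shall put $\pi(t_i):=p_i$.

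\begin{defi}\label{separated}
A real number $y$ is \emph{allowed at step $i$} if, with $t:=t_i$:
\begin{itemize}
\item[(S1)] $0<\log(y/t)\le t^{-c}$;
\item[(S2)] $|\log(ya/b)|>t^{-c}a^{-c/2}$ for all $a\in\cT_{i-1}\cap(1,t^{1/2}]$ and all $b\in\cT_{i-1}^*$;
\item[(S3)] $|\log(y^ka/b)|>t^{-5c/4}$ for all $a,b\in\cT_{i-1}\cap[1,t^{1/\kappa}]$ and all integers $1\le k\le1/\kappa$.
\end{itemize}
The sequence $p_1,\dots,p_j$ is \emph{separated} if each $p_i$ is allowed at step $i$. For $X\in\cX$, let $P_j(X):=\{p_i\colon i\le j,\ t_i\le X^\kappa\}$. A \emph{cluster} of the sequence is a set of four pairwise $X$-close elements of $\cT(P_j(X))$, for some $X\in\cX$.
\end{defi}

In a separated sequence we have $t_i<p_i\le2t_i$ by (S1). The $p_i$ are distinct, by (S3) with $a=k=1$.

\begin{lem}\label{growth}
If $p_1,\dots,p_j$ is separated, then
\[\sum_{m\in\cT_j,\ m>1}m^{-\alpha}\le2\varepsilon\,.\]
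In particular, $|\cT_j\cap[1,x]|\le2x^\alpha$ for $x\ge1$, and $i\le t_i^\alpha$ for $i\le j+1$.
\end{lem}
\begin{proof}
Let $S_i$ and $U_i$ be the sums of $m^{-\alpha}$ over $P_i$ and over $\cT_i^*\setminus\{1\}$. We have $S_0=0$. Suppose that $S_i\le\varepsilon$. Every element of $\cT_i$ is an $\ell$-th power times a product of powers of $p_1,\dots,p_i$. Since $\zeta(\ell\alpha)\le\zeta(13)<1+\varepsilon/4$, we get
\[1+S_i+U_i\le\zeta(\ell\alpha)\prod_{p\in P_i}(1-p^{-\alpha})^{-1}\le\frac{1+\varepsilon/4}{1-S_i}\,.\]
Hence $U_i\le(\varepsilon/4+S_i^2)/(1-S_i)\le\varepsilon$. The numbers $t_1,\dots,t_{i+1}$ are distinct elements of $\cT_i^*\setminus\{1\}$, so $S_{i+1}\le U_i\le\varepsilon$ if $i<j$. By induction, $S_j+U_j\le2\varepsilon$. It follows that $|\cT_j\cap(1,x]|\le2\varepsilon x^\alpha$, which gives the remaining assertions.
\end{proof}

For $x,\lambda\ge1$, put $I(x,\lambda):=\{y>0\colon|\log(y/x)|\le\lambda x^{-c}\}$.

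\begin{lem}\label{shortintervals}
Let $p_1,\dots,p_j$ be separated and without cluster. For all $x\ge1$ and $1\le\lambda\le x^c$, we have
\[|\cT_j^*\cap I(x,\lambda)|\le12\lambda^{1/4}\,.\]
\end{lem}
\begin{proof}
We use induction on $\lfloor\log_2x\rfloor$. Put $\delta:=\lambda x^{-c}\le1$. By Lemma~\ref{growth}, the cardinality is at most $2(ex)^\alpha\le6x^\alpha$. This suffices if $x\le2^{1/\alpha}$ or $\lambda\ge x^{c/8}$. Otherwise
\begin{equation}\label{delta}
2\delta\le2x^{-7c/8}\le(ex)^{-5c/6}\,.
\end{equation}
Choose $X\in\cX$ with $ex\le X<(ex)^2$. By~\eqref{delta}, distinct integers in $I(x,\lambda)$ are $X$-close. Let $D:=(6\lambda)^{2/c}$. We say that an element of $\cT_j^*\cap I(x,\lambda)$ is of type I if it equals $p_ia$ with $i\le j$ and $a\in\cT_j\cap(1,D]$, and of type II otherwise.

\emph{Elements of type I.} Fix $a$, and suppose that $p_ia\in I(x,\lambda)$. Then $x/a>Y/e$ and $t_i\ge x/(2ea)$, so that $t_i^{-c}\le2(x/a)^{-c}$. By (S1), we have $t_i\in\cT_j^*\cap I(x/a,\lambda')$ with $\lambda':=\lambda a^{-c}+2$. Here $\lambda'(x/a)^{-c}=\delta+2(x/a)^{-c}\le1$ and $a\ge2$, so the induction hypothesis bounds the number of such $i$ by $12(\lambda')^{1/4}$. For $a\le D$ we have
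\[(\lambda')^{1/4}\le\lambda^{1/4}a^{-c/4}+2\le\bigl(\lambda^{1/4}+2D^\alpha\bigr)a^{-\alpha}\le5\lambda^{1/4}a^{-\alpha}\,,\]
because $D^\alpha\le(6\lambda)^{1/4}\le2\lambda^{1/4}$. Summing over $a$ by Lemma~\ref{growth}, we find at most $120\varepsilon\lambda^{1/4}\le\lambda^{1/4}$ elements of type I.

\emph{Elements of type II.} We claim that any two of them, $\sigma$ and $\tau$, have the same valuation at every $p_i\in P_j$ with $t_i>X^\kappa$. If not, let $i\le j$ be the largest index at which the valuations differ, and put $p:=p_i$ and $t:=t_i$. Then $t>X^\kappa$. After exchanging $\sigma$ and $\tau$ if necessary, we can write
\[\tau=p^kaw,\qquad\sigma=bw\,,\]
where $k\ge1$, $a,b\in\cT_{i-1}$, and $w$ is a product of powers of $p_i,\dots,p_j$.

Since $\sigma,\tau\le X<t^{1/\kappa}$, condition (S3) applies and gives $2\delta>t^{-5c/4}$. By~\eqref{delta}, this implies $t^{3/2}>ex\ge\tau$. Thus $p^{k-1}aw<t^{1/2}$. The primes $p_i,\dots,p_j$ all exceed $t$, so $k=1$, $w=1$ and $a<t^{1/2}$. In particular $b=\sigma\in\cT_{i-1}^*$. As $\tau=pa$ is neither prime nor of type I, we have $a>D$. Now (S2) and the bound $t\le ex/a$ give
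\[2\delta>t^{-c}a^{-c/2}\ge(ex)^{-c}a^{c/2}>6\lambda(ex)^{-c}>2\delta\,.\]
This contradiction proves the claim.

Dividing the elements of type II by their common factor at the primes of $P_j\setminus P_j(X)$, we obtain pairwise $X$-close elements of $\cT(P_j(X))$. As there is no cluster, there are at most $3$ of them. The total is at most $\lambda^{1/4}+3\le12\lambda^{1/4}$.
\end{proof}

\subsection{Choosing the next prime}

\begin{lem}\label{extension}
Let $j\ge1$, and let $p_1,\dots,p_{j-1}$ be separated and without cluster. Then at least $t_j^{1-3c}$ primes of $\cQ$ are allowed at step $j$.
\end{lem}
\begin{proof}
Put $t:=t_j$. We look for $u\in(0,t^{-c}-t^{-2c}]$ such that every element of
\[J_u:=\{y\colon u\le\log(y/t)\le u+t^{-2c}\}\]
is allowed. Condition (S1) holds for all such $u$.

Let $a\in\cT_{j-1}\cap(1,t^{1/2}]$. If (S2) fails for a pair $(a,b)$ and some $y$ satisfying (S1), then $|\log(b/(ta))|\le2t^{-c}$, that is, $b\in I(ta,2a^c)$. By Lemma~\ref{shortintervals}, there are at most $15a^{c/4}$ such $b$. Each of them excludes a set of $u$ of measure at most $2t^{-c}a^{-c/2}+t^{-2c}\le3t^{-c}a^{-c/2}$. By Lemma~\ref{growth}, the measure excluded by (S2) is at most
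\[45\,t^{-c}\sum_{a\in\cT_{j-1},\ a>1}a^{-c/4}\le90\varepsilon t^{-c}<\frac{t^{-c}}{10}\,.\]
Condition (S3) involves at most $4\kappa^{-1}t^{2\alpha/\kappa}=4\kappa^{-1}t^{c/50}$ triples $(a,b,k)$. Each excludes a measure at most $3t^{-5c/4}$, and the total is again less than $t^{-c}/10$, since $t\ge Y$ is large.

A suitable $u$ therefore exists. The interval $J_u\subset(t,2t]$ has length at least $t^{1-2c}$, and $2c<\theta$. So it contains $\gg t^{1-2c}/\log t$ primes of $\cQ$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{pairing}}
We build a random separated sequence. The empty sequence has no cluster, by~\eqref{notpower}. If $p_1,\dots,p_{j-1}$ has no cluster, we choose $p_j$ uniformly among the primes of $\cQ$ that are allowed at step $j$. If it has a cluster, we stop. Let $P$ be the set of all chosen primes, and let $P(X):=\{p_i\in P\colon t_i\le X^\kappa\}$.

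\begin{lem}\label{spread}
Let $W$ be squarefree and let $j\ge1$. Conditionally on the first $j-1$ steps, the probability that every prime factor of $W$ is chosen at some step $i\ge j$ is at most $W^{-1+4c}$.
\end{lem}
\begin{proof}
A prime $q$ can be chosen at step $i$ only if $Y\le t_i<q\le2t_i$. In that case $i\le q^\alpha$ by Lemma~\ref{growth}. By Lemma~\ref{extension}, the probability that $p_i=q$, given all previous steps, is at most $t_i^{-1+3c}\le2q^{-1+3c}$. We multiply these bounds, and sum over the possible steps for each $q\mid W$. The result is at most $\prod_{q\mid W}2q^{-1+3c+\alpha}$, and it is zero unless all the $q$ exceed $Y$. As $Y$ is large, the lemma follows.
\end{proof}

For $X\in\cX$, let $\mathcal E_X$ be the event that there are $X$-close $\sigma,\tau\in\cT(P(X))$ with $R(\sigma,\tau)>X^\kappa$.

\begin{lem}\label{pairs}
The event $\mathcal E_X$ is empty if $X<Y$, and it has probability at most $4X^{-\kappa/4}$ otherwise.
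\end{lem}
\begin{proof}
If $X<Y$, then $P(X)$ is empty and the assertion is clear. Let $X\ge Y$, and let $\sigma,\tau$ be as in the definition of $\mathcal E_X$. The prime factors of $R(\sigma,\tau)$ lie in $P(X)$, and so are at most $2X^\kappa$. Let $j$ be the largest index such that the product $W$ of the primes $p_i\mid R(\sigma,\tau)$ with $i\ge j$ exceeds $X^\kappa$. Then $p_j\mid W$, so that
\[X^\kappa<W\le2X^{2\kappa},\qquad j\le t_j^\alpha\le X^\alpha\,.\]
Let $a$ and $b$ be obtained from $\sigma$ and $\tau$ by removing all powers of the $p_i$ with $i\ge j$. Then $a,b\in\cT_{j-1}\cap[1,X]$, and
\[\frac\sigma\tau=r\beta^\ell\,\frac ab\,,\qquad r=\prod_{p\mid W}p^{k_p},\qquad k_p\in\{\pm1,\pm2\}\,,\]
for some positive rational $\beta$. We have $H(r)\le4X^{4\kappa}\le X$, and hence $H(\beta)\le X^{2/\ell}\le X^\alpha$.

Now fix $j\le X^\alpha$ and condition on the first $j-1$ steps. By Lemma~\ref{growth}, the triple $(a,b,\beta)$ lies in a known set of at most $4X^{4\alpha}$ elements. For each triple, at most one rational $r$ with $H(r)\le4X^{4\kappa}$ satisfies $|\log(r\beta^\ell a/b)|\le X^{-c/4}$. Indeed, two distinct such numbers would satisfy $|\log(r/r')|\ge X^{-8\kappa}/16>2X^{-c/4}$.

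The triple therefore determines $r$, and hence $W$. By Lemma~\ref{spread}, the probability that the prime factors of $W>X^\kappa$ are all chosen from step $j$ onwards is at most $X^{-\kappa/2}$. Summing over the triples and over $j$, we obtain the bound $4X^{5\alpha-\kappa/2}\le4X^{-\kappa/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pairing}]
Suppose that the process stops, because of a cluster $\tau_1,\dots,\tau_4\in\cT(P(X))$, and that $\mathcal E_X$ does not occur. Let $W$ be the product of the primes at which the residues $v_p(\tau_i)\bmod\ell$ are not all equal. It divides $R(\tau_1,\tau_2)R(\tau_1,\tau_3)R(\tau_1,\tau_4)\le X^{3\kappa}$, so it is exceptional. Its prime factors lie in $P$, and $W>1$ by~\eqref{notpower}, so $W>Y$. By Lemmas~\ref{spread} and~\ref{pairs}, the process stops with probability at most
\[\sum_{X\in\cX,\ X\ge Y}4X^{-\kappa/4}+\sum_{\substack{W>Y\\ W\text{ exceptional}}}W^{-1+4c}\,.\]
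Definition~\ref{exceptional} does not involve $Y$. By Lemma~\ref{fewexceptional}, this bound is less than $1$ for large $Y$. Hence there is an infinite sequence $p_1,p_2,\dots$ in $\cQ$ whose initial segments are all separated and without cluster. Let $P$ be the set of its terms. By Lemma~\ref{growth}, $\sum_{p\in P}p^{-1/4}<\infty$.

Let $t\in\cT^*(P)$ with $t\ge Y$, and let $j$ be least with $t\le t_j$. The primes $p_i$ with $i\ge j$ exceed $t$, so $t\in\cT_{j-1}^*$. By the definition of $t_j$, we have $t=t_j$. Thus $\pi(t_j):=p_j$ is a bijection between the required sets, and $\pi(t)>t$.

Finally, suppose that $t\le x<\pi(t)$. By (S1), we have $x\ge Y$ and $|\log(t/x)|\le t^{-c}\le2x^{-c}$, so $t\in I(x,2)$. Applying Lemma~\ref{shortintervals} with $j$ arbitrarily large, we see that there are at most $12\cdot2^{1/4}<15$ such $t$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:questions}
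Theorems~\ref{main} and~\ref{criterion} rest on opposite local situations. If an unramified prime $p$ has $r_K(p)\ne1$, the values of $f$ on the ideals of norm $p$ can be made to cancel. If $r_K(p)=1$, they cannot. This suggests that the condition in Theorem~\ref{criterion}~(1) is also necessary. Our method does not reach small degrees, since Lemma~\ref{thuesiegel} requires $\ell$ to be large, and the integers $M_b$ that it produces are enormous.

For $\pm1$-valued functions there is also a parity constraint. When $r_K(p)$ is even, so is $\widetilde F(p)$, and a prime cannot cancel a single odd term as in~\eqref{cancel}. This is why our construction does not remove the zeros in Corollary~\ref{threevalues}.

\medskip
\noindent\textbf{Question 1.} \emph{If $K$ satisfies $\EDP$, must some unramified prime be the norm of exactly one ideal? What is the least degree of a field that does not satisfy $\EDP$?}

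\medskip
\noindent\textbf{Question 2.} \emph{Does every number field satisfy $\EDP^\pm$? In particular, does $\Q(i)$?}

\section*{Appendix}
Here we treat the quadratic case of Theorem~\ref{real}. Once the ramified primes are removed, the sums over ideals become sums over squares, to which (KM) applies. Kronecker's theorem then shows that the ramified primes cannot cancel the growth given by Tao's theorem.

\begin{proof}[Proof of Lemma~\ref{quadratic}]
Suppose that $S(x):=\sum_{\Nm\fa\le x}f(\fa)$ is bounded. Let $D$ be the product of the ramified primes. For $q\nmid D$ we have $\Phi_q(T)=1-h(q)T^2$ with $h(q)=\pm1$. For $q\mid D$ we have $\Phi_q(T)=1-\epsilon_qT$ with $\epsilon_q=\pm1$, and we put $h(q):=1$. Extend $h$ to a completely multiplicative function on $\N$, and put $\epsilon_d:=\prod_{q\mid d}\epsilon_q$ for $d\mid D$. Since $(1-\epsilon_qT)^{-1}=(1+\epsilon_qT)/(1-T^2)$, we deduce from~\eqref{euler} that
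\begin{equation}\label{squares}
S(y^2)=\sum_{d\mid D}\epsilon_d\sum_{m\le y/\sqrt d}h(m)\qquad(y>0)\,.
\end{equation}
Let $\chi(m):=h(m)$ if $\gcd(m,D)=1$, and $\chi(m):=0$ otherwise. The identity
\[\sum_m\chi(m)m^{-2s}=\prod_{q\mid D}(1-\epsilon_qq^{-s})\sum_m\widetilde f(m)m^{-s}\]
shows that $\chi$ has bounded partial sums. By (KM), it is periodic, say with period $M$.

Fix $L\in\N$, put $A:=\sum_{m\le L}h(m)$, and choose $r$ with $2^r>L$. Define
\[h_r(m):=\sum_{k\mid\gcd(m,D^{r-1})}\chi(m/k)\,.\]
This function has period $Q:=MD^{r-1}$ and bounded partial sums, so its mean is zero. It equals $h(m)$ unless $q^r\mid m$ for some $q\mid D$, in which case it vanishes. Hence $h_r=h$ on $[1,L]$, and the two functions differ at no more than $\omega(D)$ integers in any interval of length $L$.

For $d\mid D$, let $\Psi_d(u)$ be the sum of $h_r(m)$ over $u<m\le u+L/\sqrt d$. By~\eqref{squares},
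\[S\bigl((y+L)^2\bigr)-S(y^2)=\sum_{d\mid D}\epsilon_d\Psi_d\bigl(y/\sqrt d\bigr)+O_D(1)\,.\]
Each $\Psi_d$ is a $Q$-periodic step function of mean zero. So for each $d>1$ there is an open interval on which $A\epsilon_d\Psi_d\ge0$. Also $\Psi_1=A$ on $(0,1)$. The numbers $1/\sqrt d$, $d\mid D$, are linearly independent over $\Q$. By Kronecker's theorem, there is $y>0$ such that every $y/\sqrt d$ lies, modulo $Q$, in the corresponding interval. It follows that $|A|\le2\sup_x|S(x)|+O_D(1)$, uniformly in $L$. Thus $h$ has bounded partial sums, contradicting Tao's theorem.
\end{proof}

\end{document}
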